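\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\mathfrak{ch}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title{Sharp Trade-offs for List Reconstruction\\ in Multiple Burst-Substitution Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a channel that corrupts a $q$-ary word of length $n$ by at most $t$ bursts of substitutions, each of length at most $b$. Yu, Sun, Xu, Ge and Schwartz showed that a code correcting $\epsilon$ bursts, read $\Theta(n^\rho)$ times, can be decoded to a list of size $O(n^\lambda)$, where $\epsilon+\rho+\lambda=t-1$. We sharpen this trade-off in two ways. First, we determine the optimal redundancy up to an additive constant, for every number of reads and every list size above a constant threshold. The same identity holds with $\epsilon$ the coefficient of $\log_q n$ in the redundancy, and with $\epsilon,\lambda\ge0$ real. Some threshold is necessary. Second, for integer $\lambda\ge1$ we find the leading constant of the largest list that an $\epsilon$-burst-correcting code can produce.

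For unique decoding of $k\ge2$ bursts, we lower the redundancy coefficient from $2k-1$ to $2k-1-\delta_k$, where $\delta_k>0$ depends only on $k$. For two bursts we lower it from $3$ to $5/2$. The optimal coefficient for unique decoding remains open.
\end{abstract}

\section{Introduction}

\subsection{Overview and related work}

In Levenshtein's reconstruction problem~\cite{Lev}, a decoder receives $N$ distinct corrupted copies of one codeword, called reads, and lists the codewords consistent with all of them. Three quantities compete: the redundancy of the code, the number of reads, and the size of the list. For ordinary substitutions, bounded lists and the underlying intersections of Hamming balls were studied by Junnila, Laihonen and Lehtil\"a~\cite{JLL1,JLL2}, and by the same authors with Padavu Devaraj~\cite{JLLP}.

Yu, Sun, Xu, Ge and Schwartz~\cite{YSXGS} considered the channel $\ch(t,b)$, which introduces at most $t$ bursts of length at most $b$. Write $V_j=\Theta(n^j)$ for the size of a ball of radius $j$ in the burst metric. Their main theorem concerns $e$-burst-correcting codes and $V_\rho<N=o(n^{\rho+1})$ reads. If $h=t-1-e-\rho\ge1$, the largest possible list has size between $\Omega(n^h)$ and $tq^{b(h+10t)}n^h$. This settles the exponent of the list size, but not the constant. It also leaves the redundancy undetermined, since their bounds place the cost of correcting $e$ bursts between about $e\log_q n$ and $2e\log_q n$.

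That gap is still open. For $e\ge2$ and general $b$, the best coefficient we know of is $2e-1$. It follows from Varshamov's argument~\cite{Var} for substitutions, and En Gad~\cite{EnGad} proved it for the wider class of substring edits. For $b=1$, Yekhanin~\cite{Yek} recently obtained $2e-2$, improving on Yekhanin and Dumer~\cite{YD}. His construction does not directly apply to longer bursts: however the positions are grouped into symbols, a burst can straddle two groups.

Lists help. With list size $L$, standard random coding gives the coefficient $e(1+1/L)$, and it reaches the volume bound once $L=\Omega(\log n)$. See Lin~\cite{Lin} for results of this type for deletions.

\subsection{Our contributions}

Every number of reads $1\le N\le V_t$ satisfies $V_\rho<N\le V_{\rho+1}$ for a unique $-1\le\rho\le t-1$, where $V_{-1}=0$. Our main result, Theorem~\ref{thm:main}, is that the least redundancy of a code with list size at most $L$ equals
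\[
\max\bigl\{0,\ (t-1-\rho)\log_q n-\log_q L\bigr\}+O(1)
\]
for all $N$ and all $L\ge L_0$, where $L_0$ does not depend on $n$. Thus redundancy $\epsilon\log_q n+O(1)$, about $n^\rho$ reads and lists of size $O(n^\lambda)$ are achievable together exactly when $\epsilon+\rho+\lambda\ge t-1$. Here $\epsilon,\lambda\ge0$ are real, and bounded lists are included. This halves the redundancy guaranteed by~\cite{YSXGS} and is optimal. The condition $L\ge L_0$ cannot be dropped: the formula fails when $N=V_\rho+1$ and $L\le\rho+1$ (Proposition~\ref{prop:small}).

Next we sharpen the main theorem of~\cite{YSXGS} in its own setting. By Theorem~\ref{thm:list}, the largest list of an $e$-burst-correcting code has size
\[
(M+o(1))\,\frac{e!}{(e+h)!}\,\bigl((q-1)q^{b-1}n\bigr)^h
\]
throughout the range $V_\rho<N\le V_{\rho+1}$. The bounded integer $M$ is the list size of the uncoded channel $\ch(\rho+1,b)$ with $N$ reads. It equals $1$ once $N$ exceeds a constant times $n^\rho$. For $b=1$ we give its value for every $N$.

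Finally, we return to unique decoding. Theorem~\ref{thm:delta} gives $k$-burst-correcting codes with coefficient $2k-1-\delta_k$ for every $k\ge2$, and Theorem~\ref{thm:two} gives $5/2$ for $k=2$. These results do not reach the lower bound $k$.

\subsection{Techniques}

The first two results rest on one structural fact: any intersection of burst balls is a union of boundedly many burst balls. We prove it by the branching method that Gramm, Niedermeier and Rossmanith~\cite{GNR} used for the closest string problem. It replaces the Kleitman-type theorem of~\cite{YSXGS} and reduces both questions to a single ball.

Codes with boundedly many words in each ball come from the random algebraic method of Bukh~\cite{Bukh}, with a moment computation modelled on Bukh and Conlon~\cite{BC}. The lower bound on the list size uses large matchings in hypergraphs, as do~\cite{YSXGS} and Liu and Shangguan~\cite{LS}. For a single ball with $b=1$, the constant is that of~\cite{LS}.

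For unique decoding, we start from the codes of~\cite{YD} and~\cite{Yek}, and the new work lies in handling straddling bursts. For general $k$ we make them rare enough to be treated greedily. For $k=2$ we show that they produce tensors of rank at most three, which half of an extra check detects.

\subsection{Paper organization}

Section~\ref{sec:prelim} collects definitions and tools, and Section~\ref{sec:balls} proves the structure theorem. Section~\ref{sec:red} treats redundancy, Section~\ref{sec:list} list size, and Section~\ref{sec:unique} unique reconstruction. Section~\ref{sec:con} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The integers $q\ge2$ and $t,b\ge1$ are fixed, and $n$ is sufficiently large. Implied constants depend only on fixed parameters. In particular, all estimates are uniform in $N$ and $L$. The alphabet is $\Sigma=\{0,\dots,q-1\}$, and words are added modulo $q$ unless stated otherwise. A code $\cC\subseteq\Sigma^n$ has redundancy $n-\log_q|\cC|$.

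\subsection{Tools}

The codegree of two vertices in a hypergraph is the number of edges containing both.

\begin{lemma}[Kahn~\cite{Kahn}; see {\cite[Lemma 2.4]{LS}}]\label{lem:kahn}
Fix $r\ge2$. An $r$-uniform hypergraph with $m$ edges, maximum degree $\Delta$ and maximum codegree $o(\Delta)$ has a matching of size at least $(1-o(1))m/\Delta$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.7]{BC}}]\label{lem:dich}
For every $m$ there is a constant $c$ such that the following holds for all large primes $p$. Let $W$ and $W'$ be subsets of $\F_p^w$, with $w\le m$, each the common zero set of at most $m$ polynomials of degree at most $m$. Then $|W\setminus W'|\le c$ or $|W\setminus W'|\ge p/2$.
\end{lemma}

\subsection{Burst metric and channel}

As in~\cite{YSXGS}, bursts are cyclic. The weight $\wt(x)$ is the least number of cyclic intervals of length $b$ that cover $\supp(x)$. The burst distance is $d(x,y)=\wt(x-y)$. We write $\Ball_j(x)$ for the ball of radius $j$ about $x$, and $V_j$ for its size. On input $x$, the channel $\ch(t,b)$ outputs a word of $\Ball_t(x)$. A code is \emph{$e$-burst-correcting} if its minimum distance is at least $2e+1$.

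If no cyclic interval of length $b$ meets both $\supp(x)$ and $\supp(y)$, then each interval of a cover serves only one of them. Hence in that case
\begin{equation}\label{eq:add}
\wt(x\pm y)=\wt(x)+\wt(y).
\end{equation}

An \emph{atom} with \emph{start} $i$ is a word that is supported in the cyclic interval $[i,i+b-1]$ and is nonzero at $i$. There are $\beta n$ atoms, where
\[
\beta=(q-1)q^{b-1}.
\]
Using the intervals of an optimal cover in turn, we can write a word of weight $j$ as a sum of $j$ atoms with disjoint supports.

\begin{lemma}\label{lem:vol}
For fixed $j\ge0$, we have $V_j=(1+o(1))(\beta n)^j/j!$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:vol}]
The decomposition into atoms gives $V_j\le\sum_{i\le j}\binom{\beta n}{i}$. Conversely, in all but $O(n^{j-1})$ sets of $j$ atoms, the starts are pairwise at cyclic distance at least $2b$. Such a set is determined by its sum, because its starts are the support positions whose $b-1$ predecessors are zero.
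\end{proof}

In our constructions we read symbols as integers. Let $\cE_j\subseteq\Z^n$ consist of the vectors with entries of absolute value less than $q$ whose support is covered by $j$ \emph{non-cyclic} intervals of length at most $b$. If $d(x,y)\le j$ and $x,y$ agree in their first $b-1$ symbols, then the integer difference $x-y$ lies in $\cE_j$. Fixing those symbols and taking a largest fibre gives the following.

\begin{lemma}\label{lem:fibre}
Let $\Phi$ be a homomorphism from $\Z^n$ to a finite abelian group $G$, with no zero in $\cE_{2k}\setminus\{0\}$. Then some $k$-burst-correcting code has redundancy at most $\log_q|G|+b-1$.
\end{lemma}

\subsection{The list-reconstruction problem}

For a nonempty set $Y\subseteq\Sigma^n$ of reads, put
\[
X_t(Y)=\bigcap_{y\in Y}\Ball_t(y).
\]
The \emph{list size} of $\cC$ with $N$ reads is the maximum of $|\cC\cap X_t(Y)|$ over all $Y$ with $|Y|=N$. Let $r^*(n,N,L)$ be the least redundancy of a code whose list size is at most $L$. Let $L^*(n,N,e)$ be the largest list size of an $e$-burst-correcting code. The latter is denoted $L(s,N)$ in~\cite{YSXGS}, with $s=t-1-e$.

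In Sections~\ref{sec:balls}--\ref{sec:list}, the integers $\rho$ and $k$ are defined from $N$ by
\begin{equation}\label{eq:order}
V_\rho<N\le V_{\rho+1},\qquad -1\le\rho\le t-1,\qquad k=t-1-\rho .
\end{equation}

\section{Intersections of Burst Balls}\label{sec:balls}

Put $K=(1+6tb^2q^b)^t$.

\begin{theorem}\label{thm:union}
For every nonempty $Y\subseteq\Sigma^n$, the set $X_t(Y)$ is a union of at most $K$ balls $\Ball_j(u)$, each satisfying $0\le j\le t$ and $Y\subseteq\Ball_{t-j}(u)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Call $\Ball_j(u)$ \emph{good} if $Y\subseteq\Ball_{t-j}(u)$. A good ball lies in $X=X_t(Y)$ by the triangle inequality. We show by induction on $j\le t$ that, for every $u$, the set $X\cap\Ball_j(u)$ is covered by at most $(1+6tb^2q^b)^j$ good balls. Taking $j=t$ and $u\in Y$ then proves the theorem.

If $\Ball_j(u)$ is good, we are done. Otherwise choose $y\in Y$ with $d(u,y)>t-j$. If $j=0$ or $d(u,y)>t+j$, then $X\cap\Ball_j(u)$ is empty. So assume that $j\ge1$ and $d(u,y)\le 2t$, which gives $|\supp(y-u)|\le2tb$.

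Let $x\in X$ satisfy $d(x,u)=j$. Then $d(x,y)\le t<d(x,u)+d(u,y)$. By~\eqref{eq:add}, some $i\in\supp(x-u)$ is at cyclic distance less than $b$ from $\supp(y-u)$. Let $I$ be an interval containing $i$ in an optimal cover of $\supp(x-u)$. Let $u'$ agree with $x$ on $I$ and with $u$ elsewhere, so that $x\in\Ball_{j-1}(u')$.

Given $u$ and $y$, there are at most $3b\cdot2tb$ possibilities for $I$, and hence at most $6tb^2q^b$ for $u'$. These balls, together with $\Ball_{j-1}(u)$, cover $X\cap\Ball_j(u)$. Now apply the induction hypothesis to each of them.
\end{proof}

The theorem also holds, with the same $K$, for any radius smaller than $t$.

\begin{cor}\label{cor:union}
\leavevmode
\begin{enumerate}
\item[(a)] If $|Y|=N$, then $X_t(Y)$ is a union of at most $K$ balls of radius at most $k$. The centres of those of radius $k$ lie in $X_{\rho+1}(Y)$.
\item[(b)] If $N>KV_\rho$, every $k$-burst-correcting code has list size at most $1$.
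\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:union}]
For (a), $Y\subseteq\Ball_{t-j}(u)$ and $|Y|>V_\rho$ force $t-j\ge\rho+1$. For (b), apply Theorem~\ref{thm:union} to a pair $\{x,x'\}$ of distinct codewords. No ball of radius $k$ contains both. Hence $\Ball_t(x)\cap\Ball_t(x')$ is a union of at most $K$ balls of radius at most $\rho$, and it cannot contain $N$ reads.
\end{proof}

Up to the constant, part (b) was proved in~\cite[Section 4]{YSXGS} by a different argument.

\section{Optimal List-Reconstruction Codes in \texorpdfstring{$\ch(t,b)$}{ch(t,b)}}\label{sec:red}

\subsection{Lower bounds on the redundancy}

\begin{lemma}\label{lem:lower}
For every $L\ge1$, we have $r^*(n,N,L)\ge k\log_q n-\log_qL-O(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $\cC$ have list size at most $L$. For any $u$, choose $N$ reads inside $\Ball_{\rho+1}(u)$. Their list contains $\cC\cap\Ball_k(u)$, so this set has at most $L$ elements. Summing over $u$ gives $|\cC|V_k\le Lq^n$, and Lemma~\ref{lem:vol} applies.
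\end{proof}

For very short lists this bound is not tight.

\begin{prop}\label{prop:small}
If $\rho\ge0$, $N=V_\rho+1$ and $L\le\rho+1$, then $r^*(n,N,L)\ge(k+1)\log_q n-O(1)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
By the same summation, it suffices to show that every ball of radius $k+1$ contains $O(1)$ codewords. Suppose that some such ball contains more than a sufficiently large constant, and translate its centre to $0$. Only $O(1)$ words are supported on a given bounded set. We may therefore greedily choose distinct codewords $x_1,\dots,x_{\rho+2}$ in the ball, and positions $i_j\in\supp(x_j)$ at pairwise cyclic distance at least $b$.

Let $a_j$ be the restriction of $x_j$ to an interval containing $i_j$ in an optimal cover, so that $\wt(x_j-a_j)\le k$. The word $y=\sum_ja_j$ is nonzero at every $i_j$, so $y\notin\Ball_\rho(0)$. Moreover, $d(x_j,y)\le k+\rho+1=t$ and $\Ball_\rho(0)\subseteq\Ball_t(x_j)$. The $N$ reads $\Ball_\rho(0)\cup\{y\}$ thus have a list of size at least $\rho+2$, a contradiction.
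\end{proof}

\subsection{An upper bound on the redundancy}

\begin{theorem}\label{thm:partition}
For every fixed $k\ge0$ there is a constant $L_1$ such that $\Sigma^n$ can be partitioned into $O(n^k)$ classes, each of which meets every ball of radius $k$ in at most $L_1$ words.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
The case $k=0$ is trivial, so let $k\ge1$. Choose a prime $n+b<p\le2(n+b)$, and regard positions as elements of $\F_p$. Let $F=(f_1,\dots,f_k)$ consist of independent, uniformly random polynomials over $\F_p$ of degree less than $(k+1)kb$. Define
\[
\Phi(z)=\sum_i z_iF(i)\in\F_p^k.
\]

\begin{claim}\label{cl:fibre}
There is a constant $L_1$ such that, with probability $1-O(1/p)$, every fibre of $\Phi$ contains at most $L_1$ vectors of $\cE_k$.
\end{claim}

\begin{poc}
A \emph{type} is an integer array $\tau=(\tau_{j,l})$, indexed by $1\le j\le w$ and $0\le l<b$, where $1\le w\le k$, all $|\tau_{j,l}|<q$, and all $\tau_{j,0}\ne0$. There are $O(1)$ types. Let $A_\tau$ be the set of $a\in\F_p^w$ for which the $wb$ elements $a_j+l$ are distinct. For $a\in A_\tau$, let $z_a$ be the vector indexed by $\F_p$ with entry $\tau_{j,l}$ at $a_j+l$ and zeros elsewhere. Covering supports greedily from the left shows that every nonzero vector of $\cE_k$ has this form. So it suffices to bound the sets
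\[
S_{\tau,s}=\{a\in A_\tau:\Phi(z_a)=s\},\qquad s\in\F_p^k.
\]

Fix $\tau$ and $s$. Consider $a^0,\dots,a^k\in A_\tau$, and let $r$ be the rank over $\F_p$ of $z_{a^0},\dots,z_{a^k}$. These vectors involve at most $(k+1)kb$ positions, at which the values of $F$ are independent and uniform. Hence all the $a^i$ lie in $S_{\tau,s}$ with probability at most $p^{-kr}$.

The number of tuples of rank $r$ is $O(p^{kr})$. Indeed, the $r$ members of a basis can be chosen in $O(p^{kr})$ ways. Every other member $z_a$ is supported in the union of their supports, and its support contains each $a_j$. This leaves $O(1)$ choices for $a$. Summing over $r$ gives
\[
\mathbb{E}\,|S_{\tau,s}|^{k+1}=O(1).
\]

By Markov's inequality, $|S_{\tau,s}|\ge p/2$ has probability $O(p^{-k-1})$. There are $O(p^k)$ pairs $(\tau,s)$, so with probability $1-O(1/p)$ every $S_{\tau,s}$ has size less than $p/2$. Each $S_{\tau,s}$ is defined by $k$ equations and one non-vanishing condition, all of bounded degree. Lemma~\ref{lem:dich} therefore bounds its size by a constant.
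\end{poc}

Fix such an $F$. Partition the words $x$ according to their first $b-1$ symbols and the value $\Phi(x)$, which gives at most $q^{b-1}p^k$ classes. Given a class and a centre $u$, let $u'$ be $u$ with its first $b-1$ symbols replaced by those of the class. For each word $x$ of the class in $\Ball_k(u)$, the integer difference $x-u'$ lies in $\cE_k$. These differences are distinct and lie in one fibre of $\Phi$, so there are at most $L_1$ of them.
\end{proof}

\subsection{Summary of the redundancy}

\begin{theorem}\label{thm:main}
There is a constant $L_0=L_0(q,t,b)$ such that, for all $N$ as in~\eqref{eq:order} and all $L\ge L_0$,
\[
r^*(n,N,L)=\max\bigl\{0,\ (t-1-\rho)\log_q n-\log_qL\bigr\}+O(1).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, take $L_1$ valid for all $k\le t$, and put $L_0=KL_1$. Let $\cC$ be the union of the $\lfloor L/L_0\rfloor$ largest classes in Theorem~\ref{thm:partition}, or of all classes if there are fewer. Then
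\[
|\cC|=\Omega\bigl(q^n\min\{1,L/n^k\}\bigr).
\]
Every ball of radius at most $k$ contains at most $L/K$ codewords. By Corollary~\ref{cor:union}(a), the list size is at most $L$.
\end{proof}

\section{The List Size of Burst-Correcting Codes}\label{sec:list}

In this section $\rho\ge0$ and $k=e+h$, where $e\ge0$ and $h\ge1$. Define
\[
M=M(n,N)=\max_{|Y|=N}|X_{\rho+1}(Y)|.
\]
Apply Corollary~\ref{cor:union} to the channel $\ch(\rho+1,b)$ and the code $\Sigma^n$. It shows that $1\le M\le K$, and that $M=1$ when $N>KV_\rho$.

\subsection{An upper bound on the list size}

\begin{lemma}\label{lem:listup}
We have $L^*(n,N,e)\le MV_h/\binom kh+KV_{h-1}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:listup}]
In an $e$-burst-correcting code, the balls of radius $e$ about the codewords are disjoint. Fix a centre $u$. Each codeword in $\Ball_{k-1}(u)$ is within distance $e$ of a word of $\Ball_{h-1}(u)$, so there are at most $V_{h-1}$ such codewords.

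If $d(x,u)=k$, write $x-u$ as a sum of $k$ atoms with disjoint supports. Adding any $h$ of them to $u$ gives $\binom kh$ distinct words of $\Ball_h(u)$, all within distance $e$ of $x$. So at most $V_h/\binom kh$ codewords are at distance exactly $k$ from $u$. In Corollary~\ref{cor:union}(a), at most $M$ of the balls have radius $k$, and the bound follows.
\end{proof}

\subsection{A lower bound on the list size}

\begin{lemma}\label{lem:listlow}
We have $L^*(n,N,e)\ge(M-o(1))(\beta n)^he!/k!$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:listlow}]
Choose $Y$ such that $U=X_{\rho+1}(Y)$ has size $M$. The words of $U$ agree outside a set $J$ of $O(1)$ positions. We use only the $\beta n-O(1)$ atoms whose starts are at cyclic distance at least $2b$ from $J$.

A \emph{candidate} is a pair $(u,A)$, where $u\in U$ and $A$ is a set of $k$ such atoms whose starts are pairwise at distance at least $4b$. There are $(M-o(1))(\beta n)^k/k!$ candidates. The word $x(u,A)=u+\sum_{a\in A}a$ lies in $X_t(Y)$, since $k+\rho+1=t$.

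Call two atoms \emph{close} if their starts are at distance less than $2b$; this includes equal atoms. For two candidates $(u,A)$ and $(u',A')$, the close pairs in $A\times A'$ form a matching. Let $c$ be its size. By~\eqref{eq:add}, each unmatched atom and each matched pair of unequal atoms contributes at least one to the distance. Therefore
\[
d\bigl(x(u,A),x(u',A')\bigr)\ge d(u,u')+2k-c-|A\cap A'|.
\]
Since $|A\cap A'|\le c$, a family of candidates gives an $e$-burst-correcting code provided that any two distinct members satisfy
\begin{enumerate}
\item[(i)] $c\le h$, and
\item[(ii)] $|A\cap A'|<h$ if $u=u'$.
\end{enumerate}
For $e=0$, the family of all candidates works. Assume now that $e\ge1$.

Form a $\binom kh$-uniform hypergraph whose vertices are the pairs $(u,S)$, with $u\in U$ and $S$ a set of $h$ atoms. Each candidate $(u,A)$ gives the edge $\{(u,S):S\subseteq A\}$. Retain each edge independently with probability $\pi=n^{1/2-e}$. By Chernoff's bound, with probability $1-o(1)$ there remain $(M+o(1))\pi(\beta n)^k/k!$ edges, and all degrees are at most $(1+o(1))\pi(\beta n)^e/e!$.

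Each candidate violates (i) with $O(n^{e-1})$ others. The expected number of retained violating pairs is thus $O(n^{-1/2}\pi n^k)$. By Markov's inequality, there is an outcome with the above properties in which we can enforce (i) by deleting an $o(1)$ fraction of the edges.

The codegrees are now at most $1$, because two edges through the same two vertices would share at least $h+1$ atoms. The average degree is $\Omega(\sqrt n)$. Lemma~\ref{lem:kahn} gives a matching of size at least $(M-o(1))(\beta n)^he!/k!$, and every matching satisfies (ii).
\end{proof}

\subsection{Summary of the list size}

Lemmas~\ref{lem:vol}, \ref{lem:listup} and~\ref{lem:listlow} together give the following.

\begin{theorem}\label{thm:list}
Let $e,\rho\ge0$ and $h\ge1$ be integers with $e+\rho+h=t-1$. Uniformly for $V_\rho<N\le V_{\rho+1}$,
\[
L^*(n,N,e)=\bigl(M(n,N)+o(1)\bigr)\frac{e!}{(e+h)!}\bigl((q-1)q^{b-1}n\bigr)^h .
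\]
Moreover, $1\le M(n,N)\le K$, and $M(n,N)=1$ when $N>KV_\rho$.
\end{theorem}

For ordinary substitutions, $M$ is a quantity of the kind studied in~\cite{JLL1,JLL2,JLLP}. We compute it in order to make the constant explicit for every $N$.

\begin{prop}\label{prop:M}
If $b=1$, then $M(n,N)=1+(q-1)j$, where $j$ is the largest integer in $[0,\rho+1]$ such that
\[
N\le W_j:=V_\rho+(q-1)^{\rho+1}\binom{n-j}{\rho+1-j}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
Equivalently, $M$ is the largest size of a set $U$ with $|X_{\rho+1}(U)|\ge N$. The set of all words of weight at most $1$ supported on $j$ given coordinates has size $1+(q-1)j$, and it satisfies $|X_{\rho+1}(U)|=W_j$. This proves the lower bound.

Conversely, let $|U|\ge2$ and $|X_{\rho+1}(U)|\ge N$. By Theorem~\ref{thm:union}, $X_{\rho+1}(U)$ is a union of at most $K$ balls of radius at most $\rho$. One of them has radius $\rho$, since $KV_{\rho-1}<N$. After a translation, we therefore have $U\subseteq\Ball_1(0)$. Let $j\ge1$ be the number of coordinates used by $U$.

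A word of weight $\rho+1$ lies in $X_{\rho+1}(U)$ exactly when it is nonzero on these $j$ coordinates. No word of weight above $\rho+2$ lies in it. If no word of weight $\rho+2$ does either, then $j\le\rho+1$, $N\le W_j$ and $|U|\le1+(q-1)j$.

Otherwise $0\notin U$, and each such word agrees with every $u\in U$ on $\supp(u)$. Hence $|U|=j\le\rho+2$, so $|U|\le1+(q-1)(j-1)$. By Pascal's identity,
\[
N\le V_\rho+(q-1)^{\rho+1}\left[\binom{n-j}{\rho+1-j}+\binom{n-j}{\rho+2-j}\right]=W_{j-1}.\qedhere
\]
\end{proof}

\section{Unique Reconstruction}\label{sec:unique}

By Corollary~\ref{cor:union}(b), a $k$-burst-correcting code permits unique reconstruction over $\ch(t,b)$ from $O(n^{t-1-k})$ reads, for $k\le t$. In this section we reduce the redundancy of such codes.

\subsection{Any number of bursts}

Fix $k\ge2$, let $m$ be the least prime greater than $(2k-2)!$, and put
\[
\delta_k=\frac1{(2k-1)m+1}.
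\]
We need the Yekhanin--Dumer code over a growing field, so we recall its proof.

\begin{lemma}[\cite{YD}]\label{lem:YD}
For every prime $Q>2k$ there are $Q^m$ vectors in $\F_Q^{(2k-1)m}$, any $2k$ of which are linearly independent.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:YD}]
Split the $m$ coordinates of $\F_{Q^m}$ over $\F_Q$ into $\ell=\lceil m/(2k-1)\rceil$ groups of size at most $2k-1$. Apply the norm form of $\F_{Q^{2k-1}}$ to each group, padded with zeros. This gives a homogeneous polynomial map $g:\F_{Q^m}\to\F_Q^\ell$ of degree $2k-1$ that vanishes only at $0$. Take the vectors $(1,x,\dots,x^{2k-2},g(x))$ for $x\in\F_{Q^m}$. They have $1+(2k-2)m+\ell\le(2k-1)m$ coordinates over $\F_Q$.

Suppose that at most $2k$ of them have a dependency with nonzero coefficients $c_i\in\F_Q$. By Vandermonde's determinant, it involves exactly $2k$ points $x_i$. Write $x_i=x_1+y_i(x_2-x_1)$. Then $(y_3,\dots,y_{2k})$ solves the system $\sum_ic_iy_i^j=0$ for $1\le j\le2k-2$. The Jacobian is a nonzero multiple of a Vandermonde determinant, so the solution is nonsingular. By B\'ezout's theorem there are at most $(2k-2)!<m$ such solutions.

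The Frobenius orbit of our solution has size $1$ or $m$, so all $y_i$ lie in $\F_Q$. Expanding $g$ along the line gives
\[
\sum_ic_ig(x_i)=g(x_2-x_1)\sum_ic_iy_i^{2k-1}.
\]
The last sum is nonzero by Vandermonde's determinant, a contradiction.
\end{proof}

\begin{theorem}\label{thm:delta}
For all fixed $k\ge2$, $q\ge2$ and $b\ge1$, there is a $k$-burst-correcting code with redundancy at most $(2k-1-\delta_k)\log_q n+O(1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Divide the positions into consecutive blocks of length $B=\lceil n^{\delta_k}\rceil$, the last possibly shorter. Call the first $b$ positions of each block \emph{guards}. Choose primes $Q=\Theta(B^{2k-1})$ and $P=\Theta(B^{2k-2})$ with sufficiently large implied constants. There are at most $Q^m$ blocks, and the group $G=\F_Q^{(2k-1)m}\times\F_P$ has order $\Theta(n^{2k-1}/B)$.

We define $\Phi(z)$ to consist of a sum $\sum_iz_iv_i\in G$, together with $b$ \emph{guard sums} modulo $q$. The $l$th guard sum adds the entries of $z$ at the $l$th guard of every block. By Lemma~\ref{lem:fibre}, it suffices to choose the $v_i$ so that $\Phi$ has no zero in $\cE_{2k}\setminus\{0\}$.

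First choose $\omega_1,\dots,\omega_B\in\F_Q$ such that $\sum_lz_l\omega_l\ne0$ for every nonzero $z$ in the length-$B$ version of $\cE_{2k}$. This can be done greedily: $O(B^{2k-1})$ such vectors have their last nonzero entry at a given position $l$, and each excludes one value of $\omega_l$. Assign to the blocks distinct vectors $a_j$ from Lemma~\ref{lem:YD}. If $i$ is the $l$th position of block $j$ and is not a guard, set $v_i=(\omega_la_j,0)$.

Suppose that $z\in\cE_{2k}\setminus\{0\}$ vanishes on all guards. No interval of length $b$ meets the non-guard positions of two blocks, so $z$ is nonzero on at most $2k$ blocks. Each of them contributes a nonzero multiple of its $a_j$. Hence $\Phi(z)\ne0$.

Now choose the $v_i$ at the guards greedily, from left to right. Consider a vector $z\in\cE_{2k}$ whose guard sums vanish and whose last nonzero guard is $i$. It has another nonzero guard at distance at least $B$ from $i$. Thus one of its covering intervals contains $i$, and a different one contains one of the $O(n/B)$ guards. There are $O((n/B)\,n^{2k-2})$ such vectors. Each excludes one value of $v_i$, because multiplication by $z_i$ is a bijection of $G$. When the constant in $P$ is large enough, an allowed value remains.
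\end{proof}

\subsection{Two bursts}

The first lemma is a colouring version of Behrend's sphere construction~\cite{Beh}. Combining that construction with quadratic checks goes back to Ruzsa~\cite{Ruz}. The use of real algebraic lifts and suitably chosen primes follows Yekhanin~\cite{Yek}.

\begin{lemma}\label{lem:colour}
Fix $H\ge1$, and let $p\equiv-1\pmod{4\,(5H^2)!}$ be a large prime. Call $\lambda\in\F_p$ \emph{small} if it is a root of a nonzero integer polynomial of degree at most $2$ with coefficients of absolute value at most $H$. Then $\F_p^D$ has a colouring with $(2^Dp)^{O(1)}$ colours in which no three distinct points of one colour satisfy $z-x=\lambda(y-x)$ with $\lambda$ small.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:colour}]
There are $O(1)$ small elements, so we may treat one $\lambda$ and take a product of colourings. By quadratic reciprocity, every integer in $[-5H^2,-1]$ is a non-residue modulo $p$. Thus, if the polynomial of $\lambda$ is quadratic, its discriminant $\Delta$ is nonnegative.

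It follows that $\lambda=\varphi(\nu)/a$, where $a$ is a bounded nonzero integer, $\nu$ is an element of $R$ with bounded coefficients, and $\varphi:R\to\F_p$ is a ring homomorphism. Here $R\subseteq\mathbb{R}$ is either $\Z$, or $\Z[\sqrt\Delta]$ with $\Delta$ a nonsquare. View $R$ as the lattice $\Z^g$, where $g\in\{1,2\}$.

The kernel of $\varphi$ has index $p$. Its nonzero elements have algebraic norm a nonzero multiple of $p$, so they have length $\Omega(p^{1/g})$. By Minkowski's second theorem, every residue has a lift of length $O(p^{1/g})$. Fix such lifts, and let $\tilde x\in R^D$ be the lift of $x$.

Colour $x$ by $\sum_l\tilde x_l^2\in R$, which takes $O(D^2p^2)$ values, and by the cells containing the $\tilde x_l$ in a grid of mesh $\eta p^{1/g}$. Here $\eta>0$ is a small constant. For a monochromatic solution, every coordinate of $a(\tilde z-\tilde x)-\nu(\tilde y-\tilde x)$ lies in the kernel and has length $O(\eta p^{1/g})$, so it is zero. Then $\tilde x,\tilde y,\tilde z$ are three distinct collinear points on a real sphere, which is impossible.
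\end{proof}

The second lemma is the usual argument for rank-metric codes~\cite{Del,Gab}, in the symmetric setting studied by Schmidt~\cite{Sch}.

\begin{lemma}\label{lem:rank}
Let $D$ be even, $\alpha_j\in\F_{p^D}$ and $\mu_j\in\F_p$. Suppose that $\sum_j\mu_j\alpha_j^{1+p^s}=0$ for $s=D/2$ and $s=D/2+1$. If the tensor $T=\sum_j\mu_j\,\alpha_j\otimes\alpha_j$ over $\F_p$ has rank at most $3$, then $T=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Raising the equation for $s=D/2+1$ to the power $p^{D/2-1}$ gives the equation for $s=D/2-1$. Write $T=\sum_{l=1}^ry_l\otimes v_l$, with $r\le3$ and the $v_l$ linearly independent over $\F_p$. Applying the linear map $y\otimes v\mapsto yv^{p^s}$ shows that $\sum_ly_lv_l^{p^s}=0$ for three consecutive values of $s$. The Moore determinant of the $v_l$ is nonzero, so every $y_l$ is zero.
\end{proof}

\begin{theorem}\label{thm:two}
For all fixed $q\ge2$ and $b\ge1$, there is a $2$-burst-correcting code with redundancy at most $\frac52\log_q n+O(\sqrt{\log n})$.
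\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $B=4b$ and $H=2q^{2B}$. By the prime number theorem in progressions, there is a prime $p$ as in Lemma~\ref{lem:colour} with $\log p=\Theta(\sqrt{\log n})$. Let $D_0$ be least with $p^{D_0}>n$, so that $2^{D_0}=p^{O(1)}$. Let $\chi$ be the colouring of $\F_p^{D_0}$ given by that lemma.

\emph{The checks.} For $j\in\Z$, block $j$ is the interval $[jB,jB+B-1]$, and $u_j\in\F_p^{D_0}$ is the vector of base-$p$ digits of $j\bmod p^{D_0}$. The difference $u_{j+1}-u_j$ is one of the $D_0$ vectors $(1,\dots,1,0,\dots,0)$. So the triple
\[
\bigl(j\bmod3,\ \chi(u_j),\ u_{j+1}-u_j\bigr)
\]
takes $p^{O(1)}$ values. Encode it injectively as a \emph{label} $\kappa_j$ in an extension $E$ of $\F_p$ of bounded degree. Set
\[
\alpha_j=(u_j,\kappa_j,\kappa_j^2,\kappa_j^3).
\]
After padding with a zero if necessary, regard $\alpha_j$ as an element of $\F_{p^D}$, where $D=D_0+O(1)$ is even. Note that $(\kappa_j,\kappa_{j+1})$ determines $\alpha_{j+1}-\alpha_j$.

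A position $i$ in block $j$ has weight $w_i=q^{\,i\bmod B}$ and \emph{class} $(i\bmod B,\kappa_{j-1},\kappa_j,\kappa_{j+1})$. Encode the class injectively as $\gamma_i\in\F_P$, where $P>4bq$ is a prime of size $p^{O(1)}$. For $z\in\Z^n$, let $\mu_j$ be the sum of $w_iz_i$ over block $j$. Let $\Phi(z)$ consist of
\[
\sum_iz_i\gamma_i^l\quad(0\le l<4b),\qquad
\sum_j\mu_j\alpha_j,\qquad
\sum_j\mu_j\alpha_j^{1+p^{D/2}},\qquad
\sum_j\mu_j\alpha_j^{1+p^{D/2+1}}.
\]
The third expression lies in $\F_{p^{D/2}}$. Hence $\Phi$ maps into a group of order $p^{5D/2+O(1)}=n^{5/2}\exp(O(\sqrt{\log n}))$. By Lemma~\ref{lem:fibre}, it remains to rule out a nonzero $z\in\cE_4$ with $\Phi(z)=0$.

Suppose that $z$ is such a vector. Partition $\supp(z)$ into at most four nonempty sets, called \emph{bursts}, each lying in an interval of length $b$. Call a block \emph{active} if it meets $\supp(z)$. Let $S$ be a burst, or the part of $\supp(z)$ in an active block. The positions of $S$ are distinct modulo $B$, and $0<|z_i|<q$ on $S$, so
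\begin{equation}\label{eq:nonzero}
0<\Bigl|\sum_{i\in S}w_iz_i\Bigr|<q^B<p .
\end{equation}
At most $4b$ classes meet $\supp(z)$. By Vandermonde's determinant, the first group of checks forces the sum of $z$ over each class to vanish modulo $P$, and hence in $\Z$.

\begin{claim}\label{cl:rank}
The active blocks carry at most four labels, and $T=\sum_j\mu_j\,\alpha_j\otimes\alpha_j$ has rank at most $3$.
\end{claim}

\begin{poc}
Link two bursts if they contain positions of the same class. Class sums vanish, so every burst is linked to another. Thus there is either one connected component, or two components with two bursts each.

Consider one component. Modulo $B$, the intervals spanned by its bursts cover an arc of length less than $B$. Each burst $l$ of the component therefore lies in a window of length $B$ whose first position is congruent to the start of that arc. This window begins in some block $j_l$ and lies within blocks $j_l$ and $j_l+1$. Which of the two blocks contains a given position of the window depends only on its residue modulo $B$.

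Linked bursts consequently have the same pair $(\kappa_{j_l},\kappa_{j_l+1})$. So the component uses at most two labels, which proves the first assertion. Moreover, the step $\sigma=\alpha_{j_l+1}-\alpha_{j_l}$ is the same for all its bursts.

Put $x_l=\alpha_{j_l}$. Let $c_l$ be the sum of $w_iz_i$ over burst $l$, and let $d_l$ be the part of this sum in block $j_l+1$. By~\eqref{eq:nonzero}, $c_l\ne0$ in $\F_p$. The vanishing class sums give $\sum_lc_l=\sum_ld_l=0$. Write $x\odot y=x\otimes y+y\otimes x$. The contributions of the component to $\sum_j\mu_j\alpha_j$ and to $T$ are, respectively,
\begin{equation}\label{eq:contrib}
\sum_lc_lx_l
\qquad\text{and}\qquad
\sum_lc_l\,x_l\otimes x_l+\sigma\odot\sum_ld_lx_l .
\end{equation}

If there is one component, then $\sum_lc_lx_l=0$. The vectors $x_l-x_1$ therefore span a space of dimension at most $2$, and replacing each $x_l$ by $x_l-x_1$ does not change $T$. Thus $T\in W\otimes W$, where $W$ is spanned by these vectors and $\sigma$. Since $\dim W\le3$, the rank is at most $3$.

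If the components are $\{1,2\}$ and $\{3,4\}$, then $c_1(x_1-x_2)+c_3(x_3-x_4)=0$. By~\eqref{eq:contrib}, the first component contributes
\[
(x_1-x_2)\odot\bigl(\tfrac12c_1(x_1+x_2)+d_1\sigma\bigr)
\]
to $T$, and the second contributes an analogous term. Hence $T=(x_1-x_2)\odot y$ for some $y$, and its rank is at most $2$.
\end{poc}

Lemma~\ref{lem:rank} now gives $T=0$. Also $\sum_j\mu_j=0$ and $\sum_j\mu_j\alpha_j=0$. Thus
\begin{equation}\label{eq:quad}
\sum_j\mu_jf(\alpha_j)=0\quad\text{for every polynomial $f:\F_p^D\to\F_p$ of degree at most $2$.}
\end{equation}

\emph{Separating the labels.} Fix a label $\kappa$ carried by an active block. Some polynomial over $E$ of degree at most $3$ equals $1$ at $\kappa$ and $0$ at the other active labels. Compose it with an $\F_p$-linear map $E\to\F_p$ that fixes $1$. The result is an affine function of $\alpha_j$ which, on active blocks, is the indicator of $\kappa_j=\kappa$. Using this function and its products with coordinates in~\eqref{eq:quad}, we get
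\begin{equation}\label{eq:label}
\sum_{j:\kappa_j=\kappa}\mu_j=0,\qquad\sum_{j:\kappa_j=\kappa}\mu_ju_j=0 .
\end{equation}

The points $u_j$ of the active blocks here are distinct and have the same colour, and their coefficients satisfy~\eqref{eq:nonzero}. One or two such blocks cannot satisfy~\eqref{eq:label}. Three would give a collinear triple with a small ratio, contrary to Lemma~\ref{lem:colour}. On the other hand, adjacent blocks have different labels, so each burst meets at most one block with label $\kappa$. Hence there are exactly four bursts, and they meet four distinct blocks with label $\kappa$. This holds for every active label.

There are two possibilities. Either there is one active label, and each burst $l$ lies in its own block $j_l$. Or there are two active labels, and each burst $l$ meets its own two blocks $j_l$ and $j_l+1$. In the second case the entry $j\bmod3$ shows that all the $j_l$ have the same label, so $u_{j_l+1}-u_{j_l}$ does not depend on $l$. By~\eqref{eq:label}, translating the four points $u_{j_l+1}$ back to $u_{j_l}$ does not change their moments of order at most $2$. In both cases, \eqref{eq:quad} yields
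\[
\sum_{l=1}^4c_lf(u_{j_l})=0\quad\text{for every polynomial $f$ of degree at most $2$,}
\]
where $c_l\ne0$ is the sum of $w_iz_i$ over burst $l$. The four points are distinct and have the same colour.

\emph{The contradiction.} If the four points were not collinear, a product of two affine functions would vanish at exactly three of them, contradicting $c_l\ne0$. So $u_{j_l}=u_{j_1}+y_l(u_{j_2}-u_{j_1})$ with $y_l\in\F_p$, $y_1=0$ and $y_2=1$. Eliminating $y_4$ from $\sum_lc_ly_l=\sum_lc_ly_l^2=0$ gives
\[
c_3(c_3+c_4)\,y_3^2+2c_2c_3\,y_3+c_2(c_2+c_4)=0 .
\]
The middle coefficient is nonzero, and all coefficients have absolute value at most $H$. Thus $y_3$ is small, contrary to Lemma~\ref{lem:colour}.
\end{proof}

\section{Conclusion}\label{sec:con}

We have determined the optimal redundancy of list reconstruction over $\ch(t,b)$ up to an additive constant, for all numbers of reads and all list sizes $L\ge L_0$. We have also found the leading constant in the list-size theorem of~\cite{YSXGS}.

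Our proof gives no explicit value for $L_0$. Proposition~\ref{prop:small} shows that $L_0>t$ is necessary, and it would be interesting to know the least valid threshold.

Unique decoding is not settled. The optimal coefficient lies between $k$ and $2k-1-\delta_k$ for $k$ bursts, and between $2$ and $5/2$ for two bursts. Conjecture~1 of~\cite{YSXGS} asserts that it does not depend on $b$, and we neither prove nor disprove this. The conjecture contains a classical problem. Read in groups of $b$ bits, a binary $k$-burst-correcting code becomes a $k$-error-correcting code over an alphabet of size $2^b$. Binary BCH codes have coefficient $k$, so the conjecture would imply that the exponent in the Hamming bound is attained over all these alphabets. For large alphabets and $k\ge3$, the best coefficient we know of is Yekhanin's $2k-2$.

\begin{thebibliography}{99}

\bibitem{Beh} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32:331--332, 1946.

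\bibitem{Bukh} B.~Bukh. Random algebraic construction of extremal graphs. \emph{Bull. Lond. Math. Soc.}, 47:939--945, 2015.

\bibitem{BC} B.~Bukh and D.~Conlon. Rational exponents in extremal graph theory. \emph{J. Eur. Math. Soc.}, 20:1747--1757, 2018. arXiv:1506.06406.

\bibitem{Del} P.~Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

\bibitem{EnGad} E.~En Gad. Polynomially larger deletion codes by linear hashing of substring counts. arXiv:2609.19493, 2026.

\bibitem{Gab} E.~M. Gabidulin. Theory of codes with maximum rank distance. \emph{Probl. Inf. Transm.}, 21:1--12, 1985.

\bibitem{GNR} J.~Gramm, R.~Niedermeier, and P.~Rossmanith. Fixed-parameter algorithms for Closest String and related problems. \emph{Algorithmica}, 37:25--42, 2003.

\bibitem{JLL1} V.~Junnila, T.~Laihonen, and T.~Lehtil\"a. On Levenshtein's channel and list size in information retrieval. \emph{IEEE Trans. Inform. Theory}, 67, 2021.

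\bibitem{JLL2} V.~Junnila, T.~Laihonen, and T.~Lehtil\"a. The Levenshtein's sequence reconstruction problem and the length of the list. arXiv:2211.08812, 2022.

\bibitem{JLLP} V.~Junnila, T.~Laihonen, T.~Lehtil\"a, and P.~Padavu Devaraj. The size of the intersection of $q$-ary Hamming balls. arXiv:2606.09158, 2026.

\bibitem{Kahn} J.~Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms}, 8:149--157, 1996.

\bibitem{Lev} V.~I. Levenshtein. Efficient reconstruction of sequences. \emph{IEEE Trans. Inform. Theory}, 47:2--22, 2001.

\bibitem{Lin} A.~D. Lin. Lower bounds for all list-decodable deletion codes. arXiv:2609.26650, 2026.

\bibitem{LS} M.~Liu and C.~Shangguan. Approximate generalized Steiner systems and near-optimal constant weight codes. \emph{J. Combin. Theory Ser. A}, 209, 2025.

\bibitem{Ruz} I.~Z. Ruzsa. Solving a linear equation in a set of integers I. \emph{Acta Arith.}, 65:259--282, 1993.

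\bibitem{Sch} K.-U. Schmidt. Symmetric bilinear forms over finite fields with applications to coding theory. \emph{J. Algebraic Combin.}, 42:635--670, 2015.

\bibitem{Var} R.~R. Varshamov. Estimate of the number of signals in error correcting codes. \emph{Dokl. Akad. Nauk SSSR}, 117:739--741, 1957.

\bibitem{Yek} S.~Yekhanin. Nonlinear fixed-distance codes via real lifts of moment configurations. arXiv:2610.19960, 2026.

\bibitem{YD} S.~Yekhanin and I.~Dumer. Long nonbinary codes exceeding the Gilbert--Varshamov bound for any fixed distance. \emph{IEEE Trans. Inform. Theory}, 50:2357--2362, 2004.

\bibitem{YSXGS} W.~Yu, Y.~Sun, Z.~Xu, G.~Ge, and M.~Schwartz. Optimal reconstruction codes with given reads in multiple burst-substitutions channels. arXiv:2506.12924, 2025.

\end{thebibliography}
\end{document}
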